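\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title[Factorization across singular fibres]{On the factorization of Dolbeault operators across singular fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirac operators on the fibres of a proper submersion form an unbounded Kasparov module, through which the fundamental class of the total space factorizes. We determine when this remains true for holomorphic maps with singular fibres. For a proper holomorphic surjection of complex manifolds, the vertical Dolbeault operator extends to an unbounded Kasparov module if and only if the map is flat and its fibres have rational singularities. The extension is then unique and represents the Gysin class. This yields the factorization of the fundamental class, an index theorem for families, and continuity of the spectrum across the singular fibres. For maps onto a curve with arbitrary isolated critical points, the same conclusions hold after adding zero modes at each critical point, in number equal to its geometric genus.
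\end{abstract}

\maketitle

\section{Introduction}
A guiding example in unbounded KK-theory is a proper submersion $f:X\to Y$ of spin$^c$ manifolds. The Dirac operators on the fibres form an unbounded Kasparov module from $C_0(X)$ to $C_0(Y)$. Its class is the Gysin class $f_!$, and the Kasparov product of $f_!$ with the fundamental class of $Y$ is the fundamental class of $X$, \cite{CS,KS1}. This is the bivariant form of the index theorem for families, \cite{AS}. Most fibrations that occur in geometry have singular fibres, however. The class $f_!$ still exists, but it is constructed from an embedding and is no longer described by operators on the fibres.

Hilsum's half-closed chains make it possible to delete the singular part and work on the incomplete manifold that remains, \cite{Hil}. Kaad and van Suijlekom extended Kucerovsky's criterion for the Kasparov product to this setting and applied it to almost-regular fibrations, \cite{Kuc,KS2,KS3}. Van den Dungen then treated submersions with open fibres, \cite{Du1,Du2}. The resulting identities hold in the KK-theory of the open set on which the map is a submersion. They leave open whether the vertical operator defines a cycle over the whole of $X$, and whether such a cycle factorizes the fundamental class of $X$ itself.

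In this paper we answer both questions for holomorphic maps. Let $f:X\to Y$ be a proper holomorphic surjection of connected complex manifolds. Consider the vertical Dolbeault operator on the set of regular points of $f$, acting in the Hilbert $C_0(Y)$-module of vertical forms. We prove that \emph{this operator extends to an unbounded Kasparov module from $C_0(X)$ to $C_0(Y)$ if and only if $f$ is flat and all its fibres have rational singularities} (Theorem \ref{t:iff}). The extension $D_f$ is then unique, and
\[
[D_f]=f_! \qquad\text{and}\qquad [D_X]=[D_f]\hot_{C_0(Y)}[D_Y]
\]
(Theorem \ref{t:product}). There is no restriction on the dimension of the base or of the singular set of a fibre. The construction and the factorization also allow $X$ to be singular and $f$ to be non-proper. They apply, for instance, to holomorphic Lefschetz fibrations of relative dimension at least two and to all flat families with canonical or log terminal fibres. In particular, the eigenvalues of the Dolbeault Laplacian on $(n,q)$-forms are continuous in every proper flat family of $n$-dimensional spaces with rational singularities (Corollary \ref{c:eigen}).

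We also describe what happens when the criterion fails, for maps onto a curve with isolated critical points. At a critical point of geometric genus $p_g$, exactly $p_g$ states of low energy concentrate. If they are added to the singular fibre as zero modes, one again obtains an unbounded Kasparov module that represents $f_!$ (Theorem \ref{t:isolated}). This includes Lefschetz fibrations by curves.

Several earlier results are related to ours. Spectral convergence under degeneration was studied for the Laplacian on functions by Ji and Wentworth and by Yoshikawa, \cite{JW,Yos}, and Bismut studied Quillen metrics near singular fibres, \cite{Bis}. For the $L^2$-Dolbeault complex of a single singular space and its K-homology class we refer to \cite{PS,BP,Lot,Bei}. Levy obtained a bivariant Riemann--Roch theorem for complex spaces by other methods, \cite{Lev}. As far as we know, a Kasparov module formed by the Dolbeault operators of a degenerating family has not been constructed before. The class of maps that appears in our criterion was singled out by Aizenbud and Avni, who characterized it by the boundedness of direct images of smooth measures, \cite{AA}. Their theorem concerns algebraic maps over non-archimedean fields, and the archimedean case is due to Reiser, \cite{Rei}. Related estimates for one-parameter families are in \cite{DGG}. We need a weighted version for analytic maps and include a proof of it.

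The main technique is a homotopy formula at a small scale $\delta$, with constants that do not depend on the fibre. Up to a chain homotopy of norm $O(\delta)$, it expresses any form in terms of holomorphic forms of top degree. Regularity of the vertical operator and compactness of its resolvent are thereby reduced to one question, namely whether such holomorphic forms can concentrate at the critical set. We then identify the KK-class by the deformation to the normal cone, following an idea of Hilsum and Skandalis, \cite{HS}. The point is that the deformed family again satisfies our hypotheses, so that its vertical operator supplies the homotopy. No positivity estimate at the critical set is needed.

Our factorization is an identity in KK-theory between explicit unbounded cycles. We do not claim that $D_X$ is a tensor sum of the two factors, and we do not treat singular fibrations that are not holomorphic.

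Section \ref{s:vertical} introduces the vertical operator. Sections \ref{s:integrals} and \ref{s:homotopy} contain the estimate for fibre integrals and the homotopy formula. In Section \ref{s:module} we construct the unbounded Kasparov module and prove that the criterion is necessary. The Kasparov product is computed in Section \ref{s:product}, and Section \ref{s:isolated} deals with isolated critical points.

\section{The vertical Dolbeault operator}\label{s:vertical}
Let $Y$ be a complex manifold of dimension $m$, let $X$ be a reduced complex space of pure dimension $n+m$, and let $f:X\to Y$ be holomorphic. All spaces are second countable. Smooth functions, smooth forms and Hermitian metrics on $X$ are by definition locally restrictions of such objects under embeddings into some $\C^N$. We fix a Hermitian metric on $X$.

Let $X^\circ$ be the set of smooth points of $X$ at which $f$ is a submersion. We put
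\[
\Sigma:=X\setminus X^\circ\,,\qquad X_y:=f^{-1}(y)\,,\qquad X_y^\circ:=X_y\cap X^\circ\,.
\]
Let $\Lambda^{n,\bullet}_V$ be the bundle over $X^\circ$ of forms of type $(n,q)$ along the fibres, graded by the parity of $q$. We complete $C_c^\infty(X^\circ,\Lambda_V^{n,\bullet})$ with respect to the fibrewise $L^2$-inner product and obtain a countably generated Hilbert $C_0(Y)$-module $E$, on which $C_0(X)$ acts by multiplication. Its fibre at $y$ is
\[
E_y=L^2(X_y^\circ,\Lambda^{n,\bullet})\,.
\]
We regard elements of $E$ as families $u=(u_y)$.

The \emph{vertical Dolbeault operator} is the symmetric operator $D_V:=\db+\vartheta$ on $C_c^\infty(X^\circ,\Lambda_V^{n,\bullet})$, where $\db$ acts along the fibres and $\vartheta$ is its formal adjoint. Let $\db_y$ be the maximal extension of $\db$ in $E_y$. Since $\db_y^2=0$, the operator
\[
D_y:=\db_y+\db_y^*
\]
is selfadjoint and $\|D_yu\|^2=\|\db_yu\|^2+\|\db_y^*u\|^2$, see \cite{BL}.

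\begin{defn}
The operator $D_f$ is given by $(D_fu)_y:=D_yu_y$. Its domain consists of the $u\in E$ such that $u_y\in\Dom(D_y)$ for all $y$ and $(D_yu_y)\in E$.
\end{defn}

Thus $D_f$ is a symmetric extension of $D_V$. The conjugate-linear Hodge star turns $D_y$ into the operator of the minimal complex of $(0,\bullet)$-forms, so our results have equivalent versions for that complex.

\begin{assu}\label{a:flat}
The space $X$ is normal and $f$ is flat with reduced fibres. The metric is \emph{complete along the fibres}: there is a proper smooth function $X\to[0,\infty)$ whose vertical gradient is bounded.
\end{assu}

Such metrics always exist, and every metric has this property when $f$ is proper. Under Assumption \ref{a:flat}, $X_y^\circ$ is the regular part of $X_y$. The set $\Sigma$ is analytic, and it has codimension at least two in $X$ by normality and Sard's theorem.

A reduced space $Z$ has \emph{rational singularities} when $R\mu_*\mathcal O_{\widetilde Z}=\mathcal O_Z$ for a resolution $\mu:\widetilde Z\to Z$. Recall that a holomorphic form of top degree on $Z_{\mathrm{reg}}$ extends holomorphically to $\widetilde Z$ exactly when it is square integrable near every point of $Z$. We shall use Kempf's criterion: $Z$ has rational singularities if and only if it is Cohen--Macaulay and all sections of its dualizing sheaf are locally square integrable. This follows from Grauert--Riemenschneider vanishing and duality, see \cite[Section 5.1]{KM}. For the construction of the cycle, the following weaker notion from \cite{KeS} suffices.

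\begin{defn}
A complex space $Z$ is \emph{weakly rational} when it is normal and, for every open $U\subseteq Z$, every holomorphic form of top degree on $U_{\mathrm{reg}}$ is square integrable near each point of $U$.
\end{defn}

We end with some standard facts. A bounded sequence $u_j\in E_{y_j}$ is called \emph{weakly null} when $\langle\xi_{y_j},u_j\rangle\to0$ for all $\xi\in E$. Adjointable operators preserve weakly null sequences. The first two statements below hold for every countably generated Hilbert $C_0(Y)$-module.

\begin{lma}\label{l:fields}
\begin{enumerate}
\item A submodule of $E$ which is dense in every fibre is dense.
\item An operator $R\in\mathbb L(E)$ is compact if and only if $\|Ru_j\|\to0$ for every weakly null sequence.
\item If $u_j\in\Dom(D_{y_j})$ is weakly null and $\|D_{y_j}u_j\|$ is bounded, then $\|au_j\|\to0$ for all $a\in C_c^\infty(X^\circ)$.
\end{enumerate}
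\end{lma}
\begin{proof}
Statement (1) follows from a partition of unity on $Y$. The condition in (2) holds for operators of finite rank, hence for compact ones. Suppose that $R$ is not compact, and let $(k_j)$ be an approximate unit for $\mathbb K(E)$. There are unit vectors $v_j\in E_{y_j}$ such that $\|R(1-k_j)v_j\|$ is bounded away from zero, whereas $(1-k_j)v_j$ is weakly null. Statement (3) follows from G\aa rding's inequality and Rellich's lemma in coordinates in which $f$ is a projection.
\end{proof}

\section{Fibre integrals of holomorphic forms}\label{s:integrals}
Assumption \ref{a:flat} is in force throughout this section. For an open set $U\subseteq X$, let $\W(U)$ be the space of holomorphic sections of $\Lambda_V^{n,0}$ over $X^\circ\cap U$. In coordinates on $Y$ we write $df:=df_1\wedge\dots\wedge df_m$. The map $\sigma\mapsto\sigma\wedge df$ identifies $\W$ with the canonical sheaf of the normal space $X$. In particular, $\W$ is coherent. For a holomorphic form $h$ of top degree $k$ on a manifold, $|h|^2$ denotes the measure $i^{k^2}h\wedge\bar h$.

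By a \emph{chart} we mean an identification of an open subset of $X$ with a closed analytic subset of an open set $\Omega\subseteq\C^N$, together with
\begin{itemize}
\item coordinates on $Y$ in which $f(X\cap\Omega)$ has diameter less than $1/e$;
\item a holomorphic map $g=(g_1,\dots,g_r)$ on $\Omega$ with $|g|<1/e$ whose zero set in $X\cap\Omega$ is $\Sigma\cap\Omega$;
\item sections $\sigma_1,\dots,\sigma_k$ that generate $\W$ over $X\cap\Omega$.
\end{itemize}
Every point lies in a chart, and we fix one.

\begin{defn}
Let $\ep>0$. A germ $\sigma\in\W_x$ is \emph{$\ep$-tame} when $x$ has a neighbourhood $B$ with
\[
\sup_{y}\int_{X^\circ_y\cap B}|g|^{-2\ep}\,|\sigma_y|^2<\infty\,.
\]
It is \emph{tame} when it is $\ep$-tame for some $\ep>0$.
\end{defn}

The $\ep$-tame germs form a submodule of $\W_x$, and so do the tame germs. The aim of this section is the following theorem, which is proved in Subsection \ref{ss:general}.

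\begin{thm}\label{t:tame}
If all fibres of $f$ are weakly rational, then every germ of $\W$ is tame.
\end{thm}

On a single fibre the weight is harmless:

\begin{lma}\label{l:single}
Let $K\subseteq X_y\cap\Omega$ be compact. There is an $\ep>0$ such that every holomorphic $n$-form on $X_y^\circ$ that is defined and square integrable near a point of $K$ is square integrable near that point with the weight $|g|^{-2\ep}$.
\end{lma}
\begin{proof}
Such forms extend holomorphically to a resolution of $X_y$. The pullback of $g$ does not vanish identically on any component. Hence $|g|^{-2\ep}$ is integrable near the preimage of $K$ for small $\ep$.
\end{proof}

\subsection{Extension from a fibre}
We use the Ohsawa--Takegoshi theorem \cite{OT} in the form of \cite[Theorem 4.1]{De2}. Let $M$ be a Stein manifold, $s:M\to\C^m$ a holomorphic submersion with $|s|\leq1/e$, and $\varphi$ a smooth plurisubharmonic function. Let $h$ be a holomorphic form of top degree on $s^{-1}(0)$ with $\int e^{-\varphi}|h|^2<\infty$. Then $h\wedge ds$ extends to a holomorphic form $H$ of top degree on $M$ with
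\[
\int_M\frac{e^{-\varphi}|H|^2}{|s|^{2m}(\log|s|)^2}\leq C_m\int_{s^{-1}(0)}e^{-\varphi}|h|^2\,.
\]
When $m=0$ there is nothing to extend, and the denominator is omitted.

\begin{lma}\label{l:extension}
Let $U\Subset\Omega$ be open and convex, let $\ep\geq0$, and let $h$ be a holomorphic $n$-form on $X_y^\circ\cap U$ with $\int|g|^{-2\ep}|h|^2<\infty$. Then there is a $\sigma\in\W(X\cap U)$ with $\sigma_y=h$ and
\begin{equation}\label{eq:OT}
\int_{X^\circ\cap U}\frac{|g|^{-2\ep}\,|\sigma\wedge df|^2}{|f-y|^{2m}(\log|f-y|)^2}\leq C_m\int_{X_y^\circ\cap U}|g|^{-2\ep}|h|^2\,.
\end{equation}
If $\ep=0$ and $K\subseteq U$ is compact, we can write $\sigma=\sum_i\phi_i\sigma_i$ with $\phi_i\in\mathcal O(U)$ and
\[
\sup_K|\phi_i|\leq C\|h\|\,,
\]
where $C$ is independent of $y$ and $h$.
\end{lma}
\begin{proof}
Choose a linear combination $g_0$ of the $g_l$ which does not vanish identically on any component of $X\cap U$ or of $X_y\cap U$. Then $M:=(X\cap U)\setminus\{g_0=0\}$ is a Stein manifold contained in $X^\circ$. Apply the extension theorem with $s=f-y$ and $\varphi=\ep\log|g|^2$. The weight in \eqref{eq:OT} is bounded below. So the extension is square integrable, and it extends holomorphically to $X^\circ\cap U$.

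The space $\W(X\cap U)$ is a Fr\'echet space for locally uniform convergence on $X^\circ\cap U$. By \eqref{eq:OT}, the extensions of all $h$ with $\|h\|\leq1$, for all $y$, lie in one bounded subset. The map $\mathcal O(U)^k\to\W(X\cap U)$ given by the $\sigma_i$ is surjective by Cartan's Theorem B, and is therefore open. The image of $\{\phi\mid\sup_K|\phi_i|<1\text{ for all }i\}$ thus absorbs this bounded subset.
\end{proof}

\subsection{One-dimensional bases}
We say that \emph{condition $(I_\ep)$ holds at $x$} when every holomorphic $n$-form on the regular part of a neighbourhood of $x$ in $X_{f(x)}$ is square integrable near $x$ with the weight $|g|^{-2\ep}$. The use of the extension theorem in part (2) below is modelled on the analytic approach to deformations of canonical singularities, see \cite{Kaw}.

\begin{prop}\label{p:curve}
Suppose that $m=1$. Let $x\in X\cap\Omega$ and put $t:=f-f(x)$.
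\begin{enumerate}
\item A germ $\sigma\in\W_x$ is $\ep$-tame if the measure
\[
\frac{|g|^{-2\ep}\,|\sigma\wedge dt|^2}{|t|^2(\log|t|)^2}
\]
is finite near $x$.
\item If $(I_\ep)$ holds at $x$, then every germ in $\W_x$ is $\ep$-tame.
\item If $X$ is a manifold, then every germ in $\W_x$ whose restriction to $X^\circ_{f(x)}$ is square integrable near $x$ is tame.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We may assume that $\sigma\neq0$. The form $\sigma\wedge dt$ is square integrable, so it is holomorphic on any resolution of a neighbourhood of $x$. Choose a resolution on which this form, the function $t$ and the ideal generated by $g$ are simultaneously monomial. Around each point over $x$ there are then coordinates $z_0,\dots,z_n$ such that
\[
t=\prod_iz_i^{m_i}\qquad\text{and}\qquad
|g|^{-2\ep}\Big|\sigma\wedge\frac{dt}{t}\Big|^2\asymp\prod_i|z_i|^{2c_i}\,\Big|\bigwedge_{i=0}^n\frac{dz_i}{z_i}\Big|^2 .
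\]
Here $c_i\in\R$, and the integers $m_i\geq0$ are not all zero. In the variables $s_i=-\log|z_i|$, the hypothesis says that
\[
\int_{[R,\infty)^{n+1}}e^{-2\sum c_is_i}\Big(\sum m_is_i\Big)^{-2}\,ds<\infty
\]
for large $R$. This forces $c_i\geq0$ for all $i$. Moreover, $c_i=0$ for at most one index, and $m_i>0$ for that index. After renumbering we therefore have $m_0>0$, $c_0\geq0$ and $c_1,\dots,c_n>0$.

A fibre $\{t=\tau\}$ with $\tau\neq0$ projects at most $m_0$-to-one to the coordinates $z_1,\dots,z_n$. On this fibre
\[
|g|^{-2\ep}|\sigma|^2\leq C\prod_{i=1}^n|z_i|^{2c_i}\,\Big|\bigwedge_{i=1}^n\frac{dz_i}{z_i}\Big|^2 ,
\]
so the integral over it is bounded independently of $\tau$. Finitely many such coordinate neighbourhoods cover the preimage of a neighbourhood of $x$. For small $\tau\neq0$, the resolution is an isomorphism over the complement of a null set in the fibre. This proves the bound for $\tau\neq0$, and the case $\tau=0$ follows from Fatou's lemma.

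(2) Let $\sigma\in\W_x$. By $(I_\ep)$, Lemma \ref{l:extension} and part (1), there is an $\ep$-tame germ $\sigma'$ with the same restriction to $\{t=0\}$. Since $t$ is a submersion on $X^\circ$, we have $\sigma-\sigma'\in t\W_x$. Nakayama's lemma now shows that the submodule of $\ep$-tame germs is all of $\W_x$.

(3) Using Lemma \ref{l:single}, we find in the same way a tame germ $\sigma'$ with $\sigma-\sigma'\in t\W_x$. On a manifold, the forms $\sigma''\wedge dt$ with $\sigma''\in\W_x$ extend holomorphically across $\Sigma$, and $|g|^{-2\ep}$ is locally integrable for small $\ep$. Hence every germ in $t\W_x$ satisfies the hypothesis of (1).
\end{proof}

\subsection{General bases}\label{ss:general}
We pass from curves to arbitrary bases by means of subanalytic geometry, for which we refer to \cite{BM}. We need the following theorem of Comte, Lion and Rolin, \cite{CLR}. Given a globally subanalytic family of sets of dimension at most $l$, the parameters for which the $l$-dimensional volume is finite form a globally subanalytic set. On that set the volume has the form
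\begin{equation}\label{eq:log}
P(A_1,\dots,A_p,\log A_1,\dots,\log A_p)\,,
\end{equation}
where $P$ is a polynomial and the $A_i$ are positive globally subanalytic functions.

\begin{lma}\label{l:arcs}
Let $\Phi$ be a function of the form \eqref{eq:log} on an open ball $V\subseteq\R^d$. Suppose that $\Phi(\gamma(t))$ remains bounded as $t\downarrow0$ for every germ of a real analytic arc $\gamma$ with $\gamma(t)\in V$ for small $t>0$. Then $\Phi$ is bounded on a dense subset of $V$.
\end{lma}
\begin{proof}
The $A_i$ are continuous on a dense open subanalytic set $V'\subseteq V$. The closure of their joint graph over $V'$ is a compact subanalytic subset of $\R^d\times(\R P^1)^p$ of dimension $d$. By the uniformization theorem \cite[Theorem 0.1]{BM}, it is the image of a compact real analytic $d$-manifold $M$ under an analytic map $(\pi,a_1,\dots,a_p)$. We discard the components of $M$ on which $\pi$ has rank less than $d$ everywhere, which removes only a null set from the image of $\pi$. Then $M':=\pi^{-1}(V')$ is dense, open and subanalytic, and $a_i=A_i\circ\pi$ on $M'$.

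By resolution of singularities we may assume that each $a_i$ is locally a Laurent monomial times a unit. In coordinates centred at any point of $M$, the function $\Phi\circ\pi$ is then given on $M'$ by a finite sum
\[
\sum_{\beta}b_\beta(x)\prod_{i=1}^d(\log|x_i|)^{\beta_i}\,,
\]
where each $b_\beta$ is an analytic function divided by a monomial.

For almost every $x'=(x_2,\dots,x_d)$, the arc $x_1\mapsto(x_1,x')$ lies in $M'$ for small $x_1>0$. By hypothesis, the coefficient of $x_1^j(\log|x_1|)^l$ in the expansion along this arc vanishes when $j<0$, and also when $j=0$ and $l>0$. The monomials in $\log|x_2|,\dots,\log|x_d|$ are linearly independent over the meromorphic germs in $x'$. It follows that no $b_\beta$ has a pole along $x_1=0$, and that $b_\beta$ vanishes there when $\beta_1>0$. The same holds for the other coordinates. Thus $b_\beta$ is analytic, and it is divisible by $x_i$ whenever $\beta_i>0$. So $\Phi\circ\pi$ is bounded near each point of the compact manifold $M$.
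\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tame}]
Let $x_0\in X\cap\Omega$ and $y_0:=f(x_0)$. Choose balls $B'\Subset B\Subset\Omega$ around $x_0$. By Lemma \ref{l:single} there is a rational $\ep>0$ such that $(I_\ep)$ holds at every point of $X_{y_0}\cap\overline B$. Put
\[
\Phi_B(y):=\sum_{i=1}^k\int_{X_y^\circ\cap B}|g|^{-2\ep}|(\sigma_i)_y|^2\in[0,\infty]\,,
\]
and define $\Phi_{B'}$ likewise.

The cokernel of the restriction map from holomorphic $n$-forms on $\Omega$ to $\W$ is supported on $\Sigma$. So for large $j$, each $g_l^j\sigma_i$ is locally the restriction of such a form. The density of the integrand with respect to Euclidean volume on the fibres is therefore a globally subanalytic function on $X^\circ\cap B$. Thus $\Phi_B$ and $\Phi_{B'}$ are the volumes of families of subgraphs to which \cite{CLR} applies.

Let $\gamma$ be a real analytic arc with $\gamma(0)=y_0$. It extends to a holomorphic map from a disc $\Delta$ to $Y$. The family $X\times_Y\Delta\to\Delta$ is flat with normal fibres, so its total space is normal. Apply Proposition \ref{p:curve}(2) to the pullbacks of the $\sigma_i$ at the points of the compact set $X_{y_0}\cap\overline B$. It shows that $\Phi_B(\gamma(t))$ is finite and bounded for small $t$. The set $\{\Phi_B=\infty\}$ is subanalytic, so by the curve selection lemma it is disjoint from some closed ball $\overline V$ around $y_0$.

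Let $y\in\overline V$. Since $X_y$ is weakly rational, Lemma \ref{l:extension} shows that every local holomorphic $n$-form on $X_y^\circ$ is locally a combination of the $(\sigma_i)_y$. As $\Phi_B(y)<\infty$, condition $(I_\ep)$ holds on $X_y\cap B$, with the same $\ep$. The argument of the previous paragraph now shows that $\Phi_{B'}$ is bounded along all analytic arcs starting in $\overline V$. By Lemma \ref{l:arcs} it is bounded on a dense subset of $V$. It is lower semicontinuous by Fatou's lemma, so it is bounded on $V$. Hence the generators $\sigma_i$ are $\ep$-tame at $x_0$.
\end{proof}

\section{A homotopy formula at small scales}\label{s:homotopy}
We keep Assumption \ref{a:flat} and the chart $\Omega$. No condition on the singularities of the fibres is needed in this section. The construction is a quantitative version of the \v Cech--de Rham collating formula, see \cite[Section 9]{BT}.

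\begin{prop}\label{p:homotopy}
Let $K\subseteq\Omega$ be compact. There is a constant $C$ such that the following holds for all small $\delta>0$. There are finitely many convex open sets $U_I\Subset\Omega$ and smooth $(0,\bullet)$-forms $\alpha_I$ with compact support in $U_I$, and for each $y\in Y$ there are linear maps
\[
S,G:\{u\in E_y\mid\supp u\subseteq K\}\to E_y\,,
\]
such that:
\begin{enumerate}
\item $\|S\|\leq C$ and $\|G\|\leq C\delta$.
\item If $u\in\Dom(\db_y)$, then $Su,Gu\in\Dom(\db_y)$ and
\[
\db Su=S\db u\,,\qquad u-Su=\db Gu+G\db u\,.
\]
\item $Su=\sum_I\alpha_I\wedge h_I$, where $h_I$ is a holomorphic $n$-form on $X_y^\circ\cap U_I$ with $\|h_I\|\leq C\|u\|$.
\end{enumerate}
We may arrange that near a prescribed point of $K$ one of the $\alpha_I$ equals $1$ and all the others vanish.
\end{prop}
\begin{proof}
Near $K$ the given metric is uniformly equivalent to the Euclidean one, so we may use the latter. Place the prescribed point at the origin. Cover $\C^N$ by the cubes
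\[
U_i:=\delta\big(i+(-\tfrac34,\tfrac34)^{2N}\big)\,,\qquad i\in\Z^{2N}\,,
\]
and choose a subordinate partition of unity $(\rho_i)$ with $|d\rho_i|\leq C/\delta$. For $I=(i_0,\dots,i_p)$ put
\[
U_I:=U_{i_0}\cap\dots\cap U_{i_p}\,,\qquad\alpha_I:=\rho_{i_0}\,\db\rho_{i_1}\wedge\dots\wedge\db\rho_{i_p}\,.
\]
Only indices $p\leq n+1$ and cubes at distance $O(\delta)$ from $K$ will occur. For small $\delta$ these cubes are relatively compact in $\Omega$. The last assertion of the proposition holds because $\rho_0=1$ near the origin.

The manifold $X_y^\circ\cap U_I$ carries a complete K\"ahler metric: add $i\partial\db(-\log(-\log|g|^2))$ to the restriction of a complete K\"ahler metric on $U_I$. Demailly's $L^2$-estimate for $(n,q)$-forms \cite[Th\'eor\`eme 4.1]{De1} therefore applies to the Euclidean metric, with the weight $|z-\delta i_0|^2/\delta^2$. It shows that every $\db$-closed square integrable $(n,q)$-form $u$ on $X_y^\circ\cap U_I$ with $q\geq1$ equals $\db v$ for some $v$ with $\|v\|\leq C\delta\|u\|$. Here $C$ depends only on $N$.

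Let $H_I$ be the operator which gives the minimal solution on closed forms with $q\geq1$, and which vanishes on their orthogonal complement. Let $P_I$ be the orthogonal projection onto the holomorphic $n$-forms. Then $\|H_I\|\leq C\delta$, and on the maximal domain of $\db$ we have
\[
\db H_I+H_I\db=1-P_I\,.
\]

Let $\mathcal C^{p,q}$ be the space of cochains $(u_I)_{I=(i_0,\dots,i_p)}$, where $u_I$ is a square integrable $(n,q)$-form on $X_y^\circ\cap U_I$. We give it the norm
\[
\delta^{-p}\Big(\sum_I\|u_I\|^2\Big)^{1/2}.
\]
The total differential is $\mathbf d:=\check d+(-1)^p\db$, where $\check d$ is the \v Cech differential. Let $\iota$ be the map which restricts a form to the cubes, and put $\kappa(u):=\sum_I\alpha_I\wedge u_I$. Since $\sum\rho_i=1$ and $\sum\db\rho_i=0$, we have
\[
\kappa(\check du)=\sum_I\db\alpha_I\wedge u_I\,.
\]
Hence $\iota$ and $\kappa$ are chain maps, and $\kappa\iota=1$. Each cube meets a bounded number of others, so
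\[
\|\iota\|\leq C\,,\qquad\|\kappa\|\leq C\,,\qquad\|\check d\|\leq C/\delta\,.
\]

Let $H$ and $P$ act on cochains by $(-1)^pH_I$ and $P_I$, and define
\[
T:=1-\mathbf dH-H\mathbf d=P-\check dH-H\check d\,.
\]
This is a chain map with $\|T\|\leq C$. It lowers $q$ by one when $q\geq1$, and it equals $P$ when $q=0$. So the entries of $T^{n+1}\iota u$ are holomorphic $n$-forms. The operators
\[
S:=\kappa\,T^{n+1}\iota\qquad\text{and}\qquad G:=\kappa\,H(1+T+\dots+T^n)\,\iota
\]
have all the stated properties.
\end{proof}

\section{The unbounded Kasparov module}\label{s:module}
Recall from \cite{BJ} that an even unbounded Kasparov module $(\mathscr A,E,D)$ requires an odd, selfadjoint and regular operator $D$. Each $a$ in the dense $*$-subalgebra $\mathscr A$ must preserve $\Dom(D)$, the commutator $[D,a]$ must be bounded, and $a(i+D)^{-1}$ must be compact.

\begin{thm}\label{t:module}
Suppose that Assumption \ref{a:flat} holds and that all fibres of $f$ are weakly rational. Then $(C_c^\infty(X),E,D_f)$ is an even unbounded Kasparov module from $C_0(X)$ to $C_0(Y)$.
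\end{thm}
\begin{proof}
A function $a\in C_c^\infty(X)$ preserves each $\Dom(D_y)$, and the commutators $[D_y,a]$ are given by a bounded smooth endomorphism of $\Lambda_V^{n,\bullet}$. So $a$ preserves $\Dom(D_f)$ and $[D_f,a]$ is bounded. Selfadjointness and regularity follow from Theorem \ref{t:tame} and Proposition \ref{p:regular} below. Compactness is proved in Proposition \ref{p:compact}.
\end{proof}

\begin{corl}\label{c:eigen}
Let $f:X\to Y$ be a proper flat surjection of reduced complex spaces, and let $X$ carry a Hermitian metric. Suppose that the fibres have pure dimension $n\geq1$ and rational singularities. Then for all $k$ and $q$, the $k$-th eigenvalue of $D_y^2$ on $(n,q)$-forms is a continuous function of $y$.
\end{corl}
\begin{proof}
A resolution of $Y$ is a quotient map, so we may pull back the family and assume that $Y$ is a manifold. By properness and Theorem \ref{t:module}, the operator $\eta(1+D_f^2)^{-1}$ is compact for $\eta\in C_c(Y)$. The singular values of a compact operator on a Hilbert $C_0(Y)$-module are continuous in $y$, because this is true for operators of finite rank.
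\end{proof}

\subsection{Selfadjointness and regularity}
The next argument is an instance of the local-global principle, compare \cite{KL}.

\begin{prop}\label{p:regular}
Suppose that Assumption \ref{a:flat} holds. Suppose also that, for every $x\in X$, a germ in $\W_x$ is tame whenever its restriction to $X^\circ_{f(x)}$ is square integrable near $x$. Then $D_f$ is selfadjoint and regular, and $(D_f\pm i)^{-1}$ has the fibres $(D_y\pm i)^{-1}$.
\end{prop}
\begin{proof}
Let $\mathscr E$ be the space of smooth sections $u$ of $\Lambda_V^{n,\bullet}$ such that $u$ and $\db u$ belong to $E$. We claim that $\mathscr E_y:=\{u_y\mid u\in\mathscr E\}$ is a core for $\db_y$.

Let $u\in\Dom(\db_y)$. By completeness along the fibres and a partition of unity, we may assume that $u$ has compact support in a chart. Apply Proposition \ref{p:homotopy}. As $\delta\to0$, the forms $Su$ are bounded in graph norm, and $u-Su=\db Gu+G\db u$ tends to zero as a distribution on $X_y^\circ$. So $Su\to u$ weakly in $\Dom(\db_y)$. It thus suffices to show that each term $\alpha_I\wedge h_I$ belongs to $\mathscr E_y$.

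Extend $h_I$ to $\sigma\in\W(X\cap U_I)$ by Lemma \ref{l:extension}. By hypothesis, $\sigma$ is tame at each point of the compact set $X_y\cap\supp\alpha_I$. Choose $\eta\in C_c^\infty(Y)$ with $\eta(y)=1$ and with sufficiently small support. Then the forms
\[
v:=\eta\,\alpha_I\wedge\sigma\qquad\text{and}\qquad\db v=\eta\,\db\alpha_I\wedge\sigma
\]
have uniformly bounded fibrewise norms after multiplication by $|g|^{-\ep}$, for some $\ep>0$. Their fibrewise norms over $\{|g|<\lambda\}$ are therefore $O(\lambda^\ep)$, uniformly on $Y$. Cutting off near $\Sigma$, we see that both belong to $E$. This proves the claim.

The subspaces
\[
\{(u,\db u)\mid u\in\mathscr E\}\qquad\text{and}\qquad\{(-\vartheta v,v)\mid v\in C_c^\infty(X^\circ,\Lambda_V^{n,\bullet})\}
\]
of $E\oplus E$ are orthogonal, and their closures are submodules. Since $\db_y$ is the adjoint of $\vartheta$, the claim shows that their sum is dense in every fibre. By Lemma \ref{l:fields}(1) the closures are complementary. Hence the orthogonal projections onto the graphs of the $\db_y$ form an adjointable operator on $E\oplus E$. Taking matrix entries, we find that
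\[
A_y:=(1+\db_y^*\db_y)^{-1}\,,\qquad B_y:=(1+\db_y\db_y^*)^{-1}\,,\qquad\db_yA_y
\]
define adjointable operators on $E$. As $\db_y^2=0$, we have
\[
(D_y\pm i)^{-1}=\db_yA_y+(\db_yA_y)^*\mp i(A_y+B_y-1)\,.
\]
So these resolvents preserve $E$, which means that $D_f\pm i$ are surjective. Since $D_f$ is densely defined and symmetric, it is selfadjoint and regular.
\end{proof}

\subsection{The compactness condition}

\begin{prop}\label{p:compact}
Under the hypotheses of Theorem \ref{t:module}, the operator $a(i+D_f)^{-1}$ is compact for all $a\in C_0(X)$.
\end{prop}
\begin{proof}
We may assume that $a$ is smooth with compact support $K$ in a chart. By Lemma \ref{l:fields}(2), it suffices to consider a weakly null sequence $u_j\in\Dom(D_{y_j})$, supported in $K$ and with $\|D_{y_j}u_j\|$ bounded, and to show that $\|u_j\|\to0$. Proposition \ref{p:homotopy} gives
\begin{equation}\label{eq:rellich}
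\begin{split}
\|u_j\|^2&=\langle u_j,Su_j\rangle+\langle\db^*_{y_j}u_j,Gu_j\rangle+\langle u_j,G\db u_j\rangle\\
&\leq|\langle u_j,Su_j\rangle|+C\delta\,,
\end{split}
\end{equation}
with $C$ independent of $j$ and $\delta$.

Fix $\delta$ and write $Su_j=\sum_I\alpha_I\wedge h_{I,j}$. By Lemma \ref{l:extension}, on $\supp\alpha_I$ the form $h_{I,j}$ is a combination of the $(\sigma_i)_{y_j}$ whose coefficients are bounded independently of $j$. By Theorem \ref{t:tame} there are thus $\ep>0$ and $C_\delta$ with $\||g|^{-\ep}Su_j\|\leq C_\delta$ for all $j$. For every $\lambda>0$ we obtain
\begin{equation}\label{eq:split}
|\langle u_j,Su_j\rangle|\leq C_\delta\big(\lambda^\ep\|u_j\|+\|u_j\|_{L^2(\{|g|\geq\lambda\})}\big)\,.
\end{equation}
The last norm tends to zero by Lemma \ref{l:fields}(3). Hence $\langle u_j,Su_j\rangle\to0$ and $\limsup\|u_j\|^2\leq C\delta$. Since $\delta$ is arbitrarily small, the proposition follows.
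\end{proof}

\subsection{Necessity of rational singularities}
In this subsection we do not impose Assumption \ref{a:flat}. The passage from bounded fibre integrals to rational singularities in the next proof is the analytic counterpart of an implication in \cite{AA}.

\begin{thm}\label{t:iff}
Let $f:X\to Y$ be a proper holomorphic surjection of connected complex manifolds, and let $X$ carry any Hermitian metric. The following are equivalent:
\begin{enumerate}
\item $D_V$ has a selfadjoint and regular extension $D'$ in $E$ such that $a(i+D')^{-1}$ is compact for all $a\in C_0(X)$.
\item $f$ is flat and all its fibres have rational singularities.
\end{enumerate}
In this case $D'=D_f$, and $(C_c^\infty(X),E,D_f)$ is an unbounded Kasparov module.
\end{thm}
\begin{proof}
Theorem \ref{t:module} shows that (2) implies (1). If $y$ is a regular value, then $X_y$ is a closed manifold, so any selfadjoint regular extension of $D_V$ has the fibre $D_y$ at $y$. Regular values are dense, so the resolvent of such an extension is uniquely determined.

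Assume (1), and let $V\Subset Y$ be open. Over $X^\circ$ the line bundle $K_{X/Y}:=K_X\otimes f^*K_Y^{-1}$ is identified with $\Lambda_V^{n,0}$. Choose smooth sections $s_1,\dots,s_k$ of $K_{X/Y}$ without common zeros on $f^{-1}(\overline V)$. For $y\in V$ put
\[
\nu(y):=\max_l\|(s_l)_y\|\in[0,\infty]\,,
\]
where the norm is that of $E_y$. Near $f^{-1}(\overline V)$ we have $\db s_l=\sum_{l'}\theta_{ll'}\wedge s_{l'}$ with smooth forms $\theta_{ll'}$. Hence $\|D_y(s_l)_y\|\leq C\nu(y)$ for regular values $y\in V$.

Suppose that $\nu(y_j)\to\infty$ for a sequence of regular values in $V$. For suitable $l_j$, the forms $u_j:=(s_{l_j})_{y_j}/\nu(y_j)$ are unit vectors, and $v_j:=(i+D_{y_j})u_j$ is bounded. The $u_j$ tend to zero uniformly on compact subsets of $X^\circ$, so they are weakly null. Let $R:=a(i+D')^{-1}$ with $a=1$ on $f^{-1}(\overline V)$. Then
\[
1=\langle u_j,Rv_j\rangle=\langle R^*u_j,v_j\rangle\to0
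\]
by Lemma \ref{l:fields}(2), which is absurd. So $\nu$ is bounded on the regular values in $V$, and hence on all of $V$ by Fatou's lemma. Integration along the fibres now gives
\begin{equation}\label{eq:volume}
\vol\{x\in X\mid|f(x)-y|<\rho\}=O(\rho^{2m})\qquad\text{as }\rho\to0\,,
\end{equation}
for each $y\in V$, where the distance is taken in coordinates around $y$.

We claim that $X_y^\circ$ is dense in $X_y$. Otherwise $X_y\cap\Sigma$ contains a submanifold $\{w=0\}$ of codimension $c\leq m$, in local coordinates $(z,w)$ on $X$. Write $f(z,w)-y=A(z)w+O(|w|^2)$. If $c<m$, the volume in \eqref{eq:volume} is at least a constant times $\rho^{2c}$. If $c=m$, every $A(z)$ has a kernel. We may then let $w$ have size comparable to $\rho^{1/2}$ in one complex direction and to $\rho$ in the others, and the volume is at least a constant times $\rho^{2m-1}$. Both cases contradict \eqref{eq:volume}.

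The fibres thus have pure dimension $n$. So $f$ is flat and the fibres are local complete intersections. They are generically reduced and Cohen--Macaulay, hence reduced. The dualizing sheaf of $X_y$ is the restriction of $K_{X/Y}$, and its sections are locally square integrable because $\nu(y)<\infty$. By Kempf's criterion, $X_y$ has rational singularities.
\end{proof}

\section{The Kasparov product}\label{s:product}
In this section $f$ satisfies Assumption \ref{a:flat} and has weakly rational fibres. By Theorem \ref{t:tame} and Fubini's theorem, $X$ is then weakly rational as well. We apply Theorem \ref{t:module} to $f$ and to the maps from $X$ and $Y$ to a point, with complete metrics. This gives classes
\[
[D_f]\in KK_0(C_0(X),C_0(Y))\,,\quad[D_X]\in KK_0(C_0(X),\C)\,,
\]
and $[D_Y]\in KK_0(C_0(Y),\C)$. We orient every complex vector bundle of rank $k$ in K-theory by the spinor bundle $\Lambda^{k,\bullet}$. With this convention $[D_Y]$ is the fundamental class of $Y$. When $X$ is a manifold, $[D_X]$ is its fundamental class, and we have the Gysin class $f_!$ of \cite{CS}.

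\begin{thm}\label{t:product}
We have the identity
\[
[D_X]=[D_f]\hot_{C_0(Y)}[D_Y]
\]
in $KK_0(C_0(X),\C)$. If $X$ is a manifold, then $[D_f]=f_!$.
\end{thm}

Let $\pi:TY\to Y$ be the holomorphic tangent bundle, and let $p:N\to X$ be its pullback along $f$. The Dolbeault operators on the fibres of $p$ define a class $[D_p]\in KK_0(C_0(N),C_0(X))$. By the Thom isomorphism \cite{Kas}, this class is invertible, and its inverse is the Thom class $\tau$.

Choose a smooth map $\theta:TY\to Y$ such that $(\pi,\theta)$ is a diffeomorphism onto an open neighbourhood of the diagonal in $Y\times Y$, and such that $\theta(v)=\pi(v)+v+O(|v|^2)$ in local coordinates. Then $(x,v)\mapsto(x,\theta(v))$ identifies $N$ with an open neighbourhood of the graph of $f$ in $X\times Y$. Let $\Theta:C_0(N)\to C_0(X\times Y)$ be the resulting inclusion.

\begin{proof}[Proof of Theorem \ref{t:product}]
Lemma \ref{l:tensor} and Proposition \ref{p:deformation} below give
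\begin{equation}\label{eq:gysin}
[D_f]=\tau\hot_{C_0(N)}\Theta^*\big([D_X]\otimes1_{C_0(Y)}\big)\,.
\end{equation}
When $X$ is a manifold, the right hand side is the product of the Gysin classes of the graph embedding $X\to X\times Y$ and of the projection $X\times Y\to Y$. It equals $f_!$ by functoriality, \cite{CS}.

In general, we multiply \eqref{eq:gysin} by $[D_Y]$. Using commutativity of the exterior product and the second identity in Proposition \ref{p:deformation}, we get
\[
\begin{split}
[D_f]\hot_{C_0(Y)}[D_Y]&=\tau\hot_{C_0(N)}\Theta^*\big(1_{C_0(X)}\otimes[D_Y]\big)\hot_{C_0(X)}[D_X]\\
&=\tau\hot_{C_0(N)}[D_p]\hot_{C_0(X)}[D_X]=[D_X]\,.\qedhere
\end{split}
\]
\end{proof}

\begin{corl}
Suppose that $X$ and $Y$ are compact manifolds. Let $F$ be a smooth complex vector bundle on $X$, given by a projection $P\in M_k(C^\infty(X))$. Then the twisted operators $PD_y^{\oplus k}P$, including those on the singular fibres, have an index in $K^0(Y)$, and its Chern character is
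\[
f_*\big(\operatorname{ch}(F\otimes K_{X/Y})\operatorname{Td}(TX)\,f^*\operatorname{Td}(TY)^{-1}\big)\,.
\]
\end{corl}
\begin{proof}
The index is $[P]\hot_{C(X)}[D_f]=[P]\hot_{C(X)}f_!$. The formula is the Riemann--Roch theorem for the topological Gysin map.
\end{proof}

\subsection{Metrics and products}

\begin{lma}\label{l:metric}
The class $[D_f]$ does not depend on the choice of a metric that is complete along the fibres.
\end{lma}
\begin{proof}
Let $\omega_0$ and $\omega_1$ be two such metrics. Apply Theorem \ref{t:module} to $f\times1:X\times\C\to Y\times\C$, with the metric $\omega_0+|t|^2\omega_1+i\,dt\wedge d\bar t$, and restrict to $Y\times[0,1]$. This is a homotopy between the cycles for $\omega_0$ and $\omega_0+\omega_1$. Now interchange $\omega_0$ and $\omega_1$.
\end{proof}

The map $f\circ p:N\to Y$ is flat, with the weakly rational fibres $X_y\times T_yY$. So it has a class $[D_{f\circ p}]$.

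\begin{lma}\label{l:tensor}
We have $[D_{f\circ p}]=[D_p]\hot_{C_0(X)}[D_f]$.
\end{lma}
\begin{proof}
Choose a metric on the manifold $TY$ which is constant on each $T_yY$, and give $N\subseteq X\times TY$ the induced metric. It is complete along the fibres of $f\circ p$, and these fibres are Riemannian products. Let $(E_\pi,D_\pi)$ be the cycle of $\pi$. The module of $f\circ p$ is $E\hot_{C_0(Y)}E_\pi$, and the cycle of $p$ is $(C_0(X)\hot_{C_0(Y)}E_\pi,1\hot D_\pi)$.

Tensor products of compactly supported forms span a core for the minimal extension of $\vartheta$ on $X_y^\circ\times T_yY$. So the maximal Dolbeault complex of this fibre is the tensor product of the maximal complexes of its factors, and $D_{f\circ p}$ is the graded tensor sum $D_f\hot1+1\hot D_\pi$, see \cite{BL}. We apply \cite[Theorem 13]{Kuc}, exactly as for an exterior product. The connection condition holds for the elements $a\otimes\xi$ with $a\in C_c^\infty(X)$ and $\xi\in\Dom(D_\pi)$. The domain and positivity conditions hold because the two summands anticommute.
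\end{proof}

\subsection{Deformation to the normal cone}

\begin{prop}\label{p:deformation}
We have
\[
[D_{f\circ p}]=\Theta^*\big([D_X]\otimes1_{C_0(Y)}\big)\quad\text{and}\quad[D_p]=\Theta^*\big(1_{C_0(X)}\otimes[D_Y]\big)\,.
\]
\end{prop}
\begin{proof}
The holomorphic tangent groupoid
\[
\mathbb TY:=(Y\times Y\times\C^*)\sqcup(TY\times\{0\})
\]
is a complex manifold. Near $t=0$ it has coordinates $(y,w,t)$, which represent $(y,y+tw,t)$ when $t\neq0$. The two projections of $Y\times Y$, together with $t$, extend to holomorphic submersions $r_1,r_2:\mathbb TY\to Y\times\C$.

Let $\widetilde X$ be the fibre product of $f\times1:X\times\C\to Y\times\C$ with $r_1$. Let $\widetilde f:\widetilde X\to Y\times\C$ be the projection to $\mathbb TY$ followed by $r_2$. Both of these maps are flat, so $\widetilde f$ is flat. Over $t\neq0$ it is the projection $X\times Y\to Y$, and over $t=0$ it is $f\circ p$. Its fibres are thus $X$ and $X_y\times T_yY$, which are weakly rational. In particular $\widetilde X$ is normal, and Theorem \ref{t:module} applies to $\widetilde f$ once we choose a metric that is complete along the fibres.

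The map $(v,t)\mapsto(\pi(v),\theta(tv),t)$ extends by the identity at $t=0$ to an open embedding of $TY\times[0,1]$ into $\mathbb TY|_{[0,1]}$. It is compatible with $r_1$, and therefore induces an open embedding of $N\times[0,1]$ into $\widetilde X|_{[0,1]}$. We restrict the cycle of $\widetilde f$ to $Y\times[0,1]$, and let $C_0(N)$ act through
\[
C_0(N)\to C_0(N\times[0,1])\to C_0(\widetilde X|_{[0,1]})\,.
\]
The bounded transform is a homotopy of Kasparov modules from $C_0(N)$ to $C_0(Y)$. By Lemma \ref{l:metric}, its end points represent the two sides of the first identity.

For the second identity, take the cycle of the submersion $r_1$ and pull it back along $f\times1$. This is a cycle from $C_0(\widetilde X)$ to $C_0(X\times\C)$. With the same action of $C_0(N)$, its restriction to $X\times[0,1]$ gives the required homotopy.
\end{proof}

\section{Isolated critical points}\label{s:isolated}
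In this section $X$ is a compact connected Hermitian manifold of dimension $n+1\geq2$, and $Y$ is a compact connected Riemann surface. We assume that the holomorphic map $f:X\to Y$ has finitely many critical points, of arbitrary type. Then Assumption \ref{a:flat} holds. By Propositions \ref{p:curve}(3) and \ref{p:regular}, the operator $D_f$ is selfadjoint and regular.

For $x\in\Sigma$, let $\W'_x\subseteq\W_x$ consist of the germs whose restriction to $X^\circ_{f(x)}$ is square integrable near $x$. These are the tame germs. They include the restrictions of holomorphic $n$-forms on $X$. Hence $\W'_x\supseteq\mathfrak m_x^k\W_x$ for some $k$, where $\mathfrak m_x$ is the maximal ideal. The number
\[
p_g(x):=\dim\W_x/\W'_x
\]
is the geometric genus of the singularity of the fibre at $x$. For $n=1$ it is the delta invariant. We put
\[
\widehat E_y:=E_y\oplus\bigoplus_{x\in\Sigma\cap X_y}\C^{p_g(x)}\qquad\text{and}\qquad\widehat D_y:=D_y\oplus0\,.
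\]
The additional summands are even, and $a\in C(X)$ acts on $\C^{p_g(x)}$ by $a(x)$. Let $\mathscr A\subseteq C(X)$ be the dense $*$-subalgebra of smooth functions whose differential vanishes on $\Sigma$.

\begin{thm}\label{t:isolated}
There is a Hilbert $C(Y)$-module $\widehat E\supseteq E$ with the fibres $\widehat E_y$, such that the operators $\widehat D_y$ define an unbounded Kasparov module $(\mathscr A,\widehat E,\widehat D)$ with class $f_!$. In particular,
\[
[D_X]=[\widehat D]\hot_{C(Y)}[D_Y]\,,
\]
and the eigenvalues of $\widehat D_y^2$ depend continuously on $y$.
\end{thm}

We first construct the module, and then compute its class.

\subsection{The concentrating states}
Fix $x\in\Sigma$, a chart centred at $x$ that contains no other critical point, and a coordinate $t$ centred at $f(x)$. Put $p:=p_g(x)$. Choose sections $\tau_1,\dots,\tau_p$ of $\W$ which give a basis of $\W_x/\W'_x$. Let $\chi$ be a cutoff function with small support which equals $1$ near $x$. We take these supports disjoint for different critical points.

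By Fatou's lemma and compactness of the unit sphere in $\C^p$,
\[
\inf_{|c|=1}\Big\|\chi\sum_lc_l(\tau_l)_t\Big\|\to\infty\qquad\text{as }t\to0\,.
\]
For small $t\neq0$, let $e_1(t),\dots,e_p(t)\in E_t$ be the Gram--Schmidt orthonormalization of the forms $\chi(\tau_l)_t$. Their coefficients with respect to these forms tend to zero. Since $\db\chi$ vanishes near $x$, it follows that
\begin{equation}\label{eq:bubble}
\|D_te_l(t)\|\to0\,,\qquad\|(a-a(x))e_l(t)\|\to0\,,\qquad\langle\xi_t,e_l(t)\rangle\to0
\end{equation}
as $t\to0$, for all $a\in C(X)$ and $\xi\in E$.

Let $e_1(0),\dots,e_p(0)$ be the standard basis of the summand $\C^{p}$. We define $\widehat E$ as the Hilbert module generated by $E$ and the families $\eta e_l$, for all critical points, where $\eta\in C(Y)$ is supported near $t=0$. The inner products of these generators are continuous by \eqref{eq:bubble}. Note that we may replace $e_1(t)$ by $(t/|t|)^ke_1(t)$ for $t\neq0$, for any $k\in\Z$. This preserves \eqref{eq:bubble}, but it changes $\widehat E$.

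\begin{prop}\label{p:bubble}
For every such choice of phases, $(\mathscr A,\widehat E,\widehat D)$ is an even unbounded Kasparov module.
\end{prop}
\begin{proof}
A family which is continuous for $t\neq0$ and tends to zero in norm as $t\to0$ defines a local section of $E$. So \eqref{eq:bubble} shows that $C(X)$ acts on $\widehat E$, and that $e:=\eta e_l$ satisfies $\widehat De\in E$. The formula
\[
(\widehat D\pm i)^{-1}e=\mp i\big(e-(D_f\pm i)^{-1}\widehat De\big)
\]
shows that the fibrewise resolvents preserve $\widehat E$. Hence $\widehat D$ is selfadjoint and regular. For $a\in\mathscr A$ we have $\|[D_t,a]e_l(t)\|\to0$, because $da$ vanishes at $x$. So the bounded family $[D_y,a]\oplus0$ preserves $\widehat E$, which gives the commutator condition.

For compactness, let $u_j\in\Dom(\widehat D_{y_j})$ be bounded in graph norm and weakly null with respect to $\widehat E$. We must show that $\|u_j\|\to0$. By Lemma \ref{l:fields}(3) and a partition of unity in $\mathscr A$, we may assume that the $u_j$ are supported near a critical point $x$ and that $y_j\to f(x)$. Their components in the additional summands tend to zero, so we may also assume that $u_j\in E_{y_j}$. By \eqref{eq:rellich}, it suffices to prove that $\langle u_j,Su_j\rangle\to0$ for fixed $\delta$.

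We use $x$ as the prescribed point in Proposition \ref{p:homotopy}. By Lemma \ref{l:extension}, the form $Su_j$ is then, on a fixed neighbourhood of $x$, the restriction of a holomorphic section $\sigma^{(j)}$ of the line bundle $\W$. These sections are uniformly bounded. Since $\W'_x\supseteq\mathfrak m_x^k\W_x$, Taylor's formula gives
\[
\sigma^{(j)}=\sum_lc_{l,j}\tau_l+\sum_i\phi_{i,j}\tau'_i
\]
on a smaller fixed neighbourhood. Here the $\tau'_i$ are finitely many fixed tame germs, and the constants $c_{l,j}$ and the functions $\phi_{i,j}$ are uniformly bounded. If $y_j=f(x)$, then $\sigma^{(j)}\in\W'_x$, so $c_{l,j}=0$.

Put $w_j:=\chi\sum_lc_{l,j}(\tau_l)_{y_j}$. Then $\||g|^{-\ep}(Su_j-w_j)\|$ is bounded for some $\ep>0$. As in \eqref{eq:split}, this gives $\langle u_j,Su_j-w_j\rangle\to0$. It also shows that $\|w_j\|$ is bounded. So $w_j$ is a combination of the orthonormal vectors $e_l(y_j)$ with bounded coefficients. Since $u_j$ is weakly null with respect to $\widehat E$, we get $\langle u_j,w_j\rangle\to0$.
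\end{proof}

\subsection{Localization and the Gysin class}
We use the localization theorem of Kaad and van Suijlekom, \cite[Proposition 11 and Theorem 19]{KS2}. Let $(\mathscr A,E',D)$ be a half-closed chain over a separable $C^*$-algebra $A$, for example an unbounded Kasparov module, and let $b\in\mathscr A$. The theorem states that the closure of $bDb^*$ is selfadjoint and regular in $\overline{bE'}$. Its bounded transform represents the Kasparov product of the correspondence $\overline{bA}$, from $\overline{bAb^*}$ to $A$, with the class of $D$.

\begin{proof}[Proof of Theorem \ref{t:isolated}]
If $p_g(x)=0$ for all $x\in\Sigma$, then the fibres have rational singularities by Kempf's criterion, and Theorem \ref{t:product} applies. So assume that $p_g(x)>0$ for some $x$.

Choose $b\in\mathscr A$ which is positive on $X^\circ$ and equals $|z|^2$ in coordinates around each critical point. Then $\overline{b\widehat E}=E$. By the localization theorem, the restriction of $[\widehat D]$ to $C_0(X^\circ)$ is represented by a selfadjoint regular extension of $bD_Vb$.

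Multiplying the metric by $b^{-4}$ makes $X^\circ$ complete. Multiplication by $b^{2q}$ on $(n,q)$-forms is a unitary from the module of the new metric to $E$. It turns $\db$ into
\[
b^{2q+2}\,\db\,b^{-2q}=b\,\db\,b-(2q+1)\,b\,(\db b)\wedge{}\,,
\]
and the last term is bounded. By completeness, the operators on the fibres are essentially selfadjoint. So the localized operator is unitarily equivalent to a bounded perturbation of the cycle of $f|_{X^\circ}$. By Theorem \ref{t:product}, the classes $[\widehat D]$ and $f_!$ therefore have the same restriction to $C_0(X^\circ)$.

By excision, their difference comes from $KK_0(C(\Sigma),C(Y))$. Since $X$ is connected, all evaluation maps are homotopic, and we can write
\[
[\widehat D]-f_!=[\mathrm{ev}_x]\hot_\C\,\xi\,,\qquad\xi\in K^0(Y)\,.
\]
Pairing with the unit of $C(X)$ gives $\xi=\operatorname{Index}(\widehat D)-f_!(1)$. At a regular value $y$, both terms restrict to the index of $D_y$. So $\xi$ has rank zero, and it is determined by its degree.

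Near $t=0$, let $P_t$ be the spectral projection of $\widehat D_t^2$ for a small interval around zero. Choose homogeneous elements $\xi_i\in E$ whose values at $t=0$ form a basis of $\ker D_0$. The range of $P_t$ has a continuous frame, consisting of the vectors $P_t(\xi_i)_t$ and the vectors $P_te_l(t)$ for all critical points on this fibre. This frame trivializes the determinant line bundle of $\operatorname{Index}(\widehat D)$ near $t=0$.

Replacing $e_1(t)$ by $(t/|t|)^ke_1(t)$ changes nothing over $Y\setminus\{f(x)\}$, and it multiplies this local trivialization by $(t/|t|)^k$. The degree of $\xi$ thus changes by $\pm k$. For a suitable $k$ we obtain $\xi=0$, that is, $[\widehat D]=f_!$. The factorization follows from functoriality of Gysin classes, and continuity of the eigenvalues follows as in Corollary \ref{c:eigen}.
\end{proof}

\end{document}
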